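\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\MIS}{\textsc{MIS}\xspace}
\newcommand{\col}{\textsc{3-Coloring}\xspace}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\cM}{\mathcal{M}}

\title{Short proofs for heeled caterpillars and loom grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gartland and Lokshtanov conjectured that a graph excluding a fixed planar induced minor has a balanced separator formed by boundedly many closed neighborhoods.
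Czyżewska, Masařík, Pilipczuk, and Rzążewski recently proved this when the excluded graph is a heeled caterpillar: for the universal heeled caterpillar $H_{h,t}$, they need $h(9t+8)$ neighborhoods.
They also showed that \textsc{Maximum Independent Set} and \textsc{3-Coloring} can be \NP-hard in such classes.

We give a short, self-contained proof of their separator theorem, with the better bound $h(6t+5)+t$.
It uses one potential function and three applications of one elementary observation.
We also shorten the proofs of their four hardness theorems.
\end{abstract}

\section{Introduction}
Graphs that exclude a fixed planar minor have bounded treewidth~\cite{RS}.
They therefore have balanced separators of bounded size, and many hard problems are easy on them.
If the planar graph is excluded only as an \emph{induced} minor, then large cliques may appear, and one asks how much of this picture survives.

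\paragraph{Excluding a planar induced minor.}
A class of graphs admits \emph{$k$-dominated balanced separators} if, for each of its graphs $G$ and each $w\colon V(G)\to\mathbb{R}_{\ge0}$, one can delete the closed neighborhoods of at most $k$ vertices so that every remaining component has weight at most $w(V(G))/2$.

\begin{conjecture}[Gartland--Lokshtanov~\cite{Gartland}]\label{conj}
If $H$ is planar, then $H$-induced-minor-free graphs admit $k$-dominated balanced separators for some $k=k(H)$.
\end{conjecture}

The known cases include paths~\cite{Gyarfas,Bacso}, cycles~\cite{CPPT}, subdivided claws~\cite{CCLMS}, wheels~\cite{CGKM}, and disjoint unions of thetas~\cite{CMPRR}.
An algorithmic companion of the conjecture~\cite{DMS,Gartland} predicted polynomial-time algorithms for \textsc{Maximum Independent Set} (\MIS) and \col in the same classes.

\paragraph{Separators without algorithms.}
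Bonnet and Chang~\cite{BC} showed that \MIS is \NP-hard on induced subgraphs of \emph{loom grids}, which exclude a planar induced minor.
Their paper also proves hardness of \col in a different class of this kind.
Czyżewska, Masařík, Pilipczuk, and Rzążewski~\cite{CMPR} found that hardness persists even where Conjecture~\ref{conj} holds.
They proved the conjecture for \emph{heeled caterpillars}, that is, subdivisions of caterpillars in which every leaf has been given two pendant neighbors.
They also proved hardness theorems for loom grids and for a triangle-free variant, both of which exclude a heeled caterpillar.

\subsection*{Our results}

\paragraph{Dominated balanced separators.}
Our main result is a short proof of the separator theorem of~\cite[Theorems~1.7 and~6.1]{CMPR}.
For $h\ge0$ and $t\ge1$, the tree $H_{h,t}$ is built as follows.
Start with a path $ab^1\cdots b^hc$, attach a new vertex $q^i$ to each $b^i$, attach two leaves to each $q^i$, and subdivide every edge $t-1$ times.

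\begin{theorem}\label{thm:main}
Let $h,t\ge1$. Graphs with no $H_{h,t}$ induced minor admit $\bigl(h(6t+5)+t\bigr)$-dominated balanced separators.
Consequently, Conjecture~\ref{conj} holds for every heeled caterpillar.
\end{theorem}

This bound is always smaller than the bound $h(9t+8)$ of~\cite{CMPR}.
We keep the outline of their construction: the tree is built one fork at a time, and each fork is attached far along a Gy\'arf\'as path.
Creating a branch vertex from the first and last neighbors of a vertex on such a path appears already in the work of Chudnovsky, Codsi, Lokshtanov, Milani\v{c}, and Sivashankar~\cite{CCLMS}.
The simplification comes from three changes.
\begin{itemize}
\item The proof in~\cite{CMPR} measures the cost of cutting a given set off from the heavy component, and carries witnesses for these costs.
We track only the number $\rho(X)$ of neighborhoods needed to complete $N[X]$ to a balanced separator, which is an auxiliary quantity there.
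Whenever $\rho$ drops, we get a vertex with prescribed adjacencies (Lemma~\ref{lem:attach}).
This one fact yields the path, the fork, and the link to the next fork.
(Drops of a separator parameter are also used by Hickingbotham and Joret~\cite{HJ}, for graphs with no large induced star.)
\item We recurse into the heavy component left by the fork itself, forgetting the unused part of the path.
Consecutive forks are then linked by a single vertex, so the connector path and the additional Gy\'arf\'as path of~\cite[Lemma~6.5, Steps~3 and~4]{CMPR} are not needed.
\item The induction is on a rooted statement with a fixed weight threshold, so there is no reweighting and no partial separator to maintain.
\end{itemize}

\paragraph{Independent sets and colorings.}
We also reprove the other four theorems of the introduction of~\cite{CMPR}; see Section~\ref{sec:grids} for the definitions.

\begin{theorem}[\cite{BC,CMPR}]\label{thm:mis}
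\MIS remains \NP-hard on induced subgraphs of loom grids, and on induced subgraphs of triangle-free loom grids.
\end{theorem}

\begin{theorem}[\cite{CMPR}]\label{thm:col}
\col remains \NP-hard on induced subgraphs of loom grids, and on induced minors of triangle-free loom grids.
\end{theorem}

In~\cite{CMPR}, each problem needs its own device for the triangle-free case: guard rows for \MIS, and an induction along four reference rows for \col.
We replace both with one pigeonhole argument (Lemma~\ref{lem:copy}).
For \MIS we then reduce directly from \MIS, rather than from \textsc{Max Cut}.
For \col we use the construction of~\cite{CMPR}, which now needs only two reference rows.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:dbs} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:grids}--\ref{sec:col} are independent of Section~\ref{sec:dbs} and contain the hardness proofs.
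The only outside results we use are the \NP-hardness of \MIS and of \textsc{Sat}~\cite{Karp}.

\section{Preliminaries}\label{sec:prelims}
Graphs are finite and simple.
For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all its neighbors.
We call $X$ \emph{connected} if $G[X]$ is connected, and we identify an induced path with its vertex set.
The independence number of $G$ is denoted by $\alpha(G)$.

A \emph{model} $\cM$ of $H$ in $G$ consists of pairwise disjoint, nonempty, connected \emph{branch sets} $\cM(u)\subseteq V(G)$, one for each $u\in V(H)$, such that two distinct branch sets $\cM(u),\cM(u')$ are joined by an edge exactly when $uu'\in E(H)$.
If a model exists, then $H$ is an \emph{induced minor} of $G$.

\section{Dominated balanced separators}\label{sec:dbs}

\subsection{Heavy components and Gy\'arf\'as paths}
In this section, graphs have nonnegative vertex weights of total at most $1$, and a set is \emph{heavy} if its weight exceeds $1/2$.
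Induced subgraphs inherit the weights without rescaling.
Any two heavy sets intersect, so $G-N[X]$ has at most one heavy component.
Let $D(X)$ be its vertex set, or $\emptyset$ if there is none, and put
\[
 \rho(X)=\min\{|Y| : Y\subseteq V(G),\ D(X\cup Y)=\emptyset\},
 \qquad \sep(G)=\rho(\emptyset).
\]
Thus $\rho(X)=0$ if and only if $D(X)=\emptyset$.
For all $X,Y\subseteq V(G)$ we have $D(X\cup Y)\subseteq D(X)$ and
\begin{equation}\label{eq:lip}
 \rho(X)-|Y|\le\rho(X\cup Y)\le\rho(X).
\end{equation}
Moreover, $D(X\cup Y)=\emptyset$ holds exactly when $N[Y]$ meets every heavy connected subset of $D(X)$.
Hence $\rho(X)$ is determined by $D(X)$, and
\begin{equation}\label{eq:sub}
 \sep(G')\ge\rho(X)\quad\text{for every induced subgraph $G'$ of $G$ that contains $D(X)$.}
\end{equation}

\begin{lemma}\label{lem:attach}
Let $S\subseteq X\subseteq V(G)$ satisfy $D(S)\ne D(X)\ne\emptyset$; this holds in particular if $\rho(S)>\rho(X)>0$.
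Then some vertex $z\notin X$ has a neighbor in $D(X)$, a neighbor in $X\setminus S$, and no neighbor in $S$.
\end{lemma}
\begin{proof}
The set $D(X)$ is a nonempty proper subset of the connected set $D(S)$, so some $z\in D(S)\setminus D(X)$ has a neighbor in $D(X)$.
As $D(X)$ is a component of $G-N[X]$, we have $z\in N[X]\setminus X$.
As $z\in D(S)$, it has no neighbor in $S$.
\end{proof}

The first application is the classical path argument~\cite{Gyarfas,Bacso}.

\begin{lemma}\label{lem:path}
If $G$ is connected, then every vertex $v$ is the first vertex of an induced path $Q$ with $D(Q)=\emptyset$.
In particular, $|Q|\ge\sep(G)$.
\end{lemma}
\begin{proof}
If $D(\emptyset)=\emptyset$, take $Q=\{v\}$.
Otherwise $D(\emptyset)=V(G)\ne D(\{v\})$, so we can choose a longest induced path $Q=v_0\cdots v_n$ with $v_0=v$ and $D(Q\setminus\{v_n\})\ne D(Q)$.
Suppose that $D(Q)\ne\emptyset$.
Lemma~\ref{lem:attach}, applied to $Q\setminus\{v_n\}\subseteq Q$, gives an induced path $v_0\cdots v_nz$ in which $z$ has a neighbor in $D(Q)$.
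Then $D(Q)\ne D(Q\cup\{z\})$, contrary to the choice of $Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $t\ge1$, and call $a$ the \emph{root} of $H_{h,t}$.
The \emph{fork} is the subdivided claw with arms of lengths $2t,t,t$.
We denote the leaf of its long arm by $a$, the midpoint of that arm by $b$, and its center by $q$.
The tree $H_{0,t}$ is a path of length $t$ rooted at an end.
For $h\ge1$, the tree $H_{h,t}$ arises from the fork by identifying $b$ with the root of $H_{h-1,t}$.
The next lemma supplies one fork.

\begin{lemma}\label{lem:fork}
Let $G$ be connected with $k=\sep(G)>6t+5$, and let $v\in V(G)$.
Then there is a model $\cM$ of the fork with $v\in\cM(a)$ such that the union $K$ of its branch sets satisfies the following.
\begin{enumerate}[(a)]
\item $\rho(K)\ge k-(6t+5)$.
\item Some vertex $y\notin K$ has a neighbor in $D(K)$, a neighbor in $\cM(b)$, and no neighbor in $K\setminus\cM(b)$.
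\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:fork}]
We show the following by induction on $h\ge0$.
\begin{quote}
If $G$ is connected, $\sep(G)>h(6t+5)+t$, and $v\in V(G)$, then $G$ has a model of $H_{h,t}$ with $v$ in the branch set of the root.
\end{quote}
For $h=0$, take the first $t+1$ vertices of the path from Lemma~\ref{lem:path}.
For $h\ge1$, take $\cM$, $K$, and $y$ from Lemma~\ref{lem:fork}.
The graph $G'=G[D(K)\cup\{y\}]$ is connected, and \eqref{eq:sub} gives $\sep(G')\ge\rho(K)>(h-1)(6t+5)+t$.
So $G'$ has a model of $H_{h-1,t}$ with $y$ in the branch set of the root.
The sets $V(G')$ and $K$ are disjoint, and every edge between them joins $y$ to $\cM(b)$.
There is at least one such edge, so merging $\cM(b)$ with the branch set containing $y$ yields the required model of $H_{h,t}$.

Now let $G$ have no $H_{h,t}$ induced minor.
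If its total weight is zero there is nothing to prove, so scale the total to $1$.
If $D(\emptyset)=\emptyset$, then $\sep(G)=0$.
Otherwise, \eqref{eq:sub} and the statement above give $\sep(G)\le\sep(G[D(\emptyset)])\le h(6t+5)+t$, as required.

Finally, let $H$ be a heeled caterpillar and put $t=|V(H)|$.
We check that $H$ is an induced minor of some $H_{h,t}$.
If the underlying caterpillar has at most two vertices, then $h=1$ works.
Otherwise, number its $h$ leaves in the order in which their neighbors occur on the spine.
In $H_{h,t}$, delete the parts of the spine before $b^1$ and after $b^h$, and contract the $b^i$--$b^{i+1}$ path whenever leaves $i$ and $i+1$ have the same neighbor.
Shortening the remaining subdivided edges gives $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fork}]
\textbf{Step 1: Two prefixes.}
Take the path starting at $v$ given by Lemma~\ref{lem:path}.
Along its prefixes, beginning with the empty one, $\rho$ decreases from $k$ to $0$, and by~\eqref{eq:lip} it does so in steps of at most one.
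Hence there are prefixes $A\subseteq P=v_0\cdots v_n$ with
\[
 \rho(A)=k-(4t+3)\qquad\text{and}\qquad\rho(P)=k-(5t+4)>t.
\]
By~\eqref{eq:lip}, we have $|A|\ge4t+3$.

\medskip\noindent\textbf{Step 2: The fork.}
Let $S$ consist of $A$ and the last $t$ vertices of $P$.
Then $\rho(S)\ge\rho(A)-t>\rho(P)>0$.
By Lemma~\ref{lem:attach}, some $z\notin P$ has neighbors in $D(P)$ and in $P$, but none in $S$.
Let $v_i$ and $v_j$ be its first and last neighbors on $P$, so that $|A|\le i\le j\le n-t$.
By~\eqref{eq:sub} and Lemma~\ref{lem:path}, the connected graph $G[D(P)\cup\{z\}]$ contains an induced path $zr_1\cdots r_t$.
Put
\[
 K=\{v_0,\dots,v_i\}\cup\{v_j,\dots,v_{j+t}\}\cup\{z,r_1,\dots,r_t\}.
\]
The path $P$ is induced, the vertices $r_1,\dots,r_t\in D(P)$ lie outside $N[P]$, and $z$ has no neighbor on $P$ before $v_i$ or after $v_j$.
So contracting $\cM(q)=\{v_i,z,v_j\}$ turns $G[K]$ into a subdivided claw with arms of lengths $i,t,t$.
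As $i>2t$, we can also contract $\cM(b)=\{v_t,\dots,v_{i-t}\}$, and this gives the fork.
All other branch sets are singletons, and $\cM(a)=\{v\}$.
Since $K$ has only $t+1$ vertices outside $P$, \eqref{eq:lip} gives
\[
 \rho(K)\ge\rho(P\cup K)\ge\rho(P)-(t+1)=k-(6t+5)>0,
\]
which proves~(a).

\medskip\noindent\textbf{Step 3: The vertex $y$.}
The set $K\setminus\cM(b)$ has at most $2t+(t+1)+(t+1)=4t+2$ vertices, whereas $K$ contains $A$.
Hence, by~\eqref{eq:lip},
\[
 \rho(K\setminus\cM(b))\ge k-(4t+2)>\rho(A)\ge\rho(K)>0.
\]
Lemma~\ref{lem:attach}, applied to $K\setminus\cM(b)\subseteq K$, now gives~(b).
\end{proof}

\section{Loom grids}\label{sec:grids}
The \emph{loom grid} $B_{r,c}$ has a vertex $(i,j,s)$ for each \emph{row} $i\in[r]$, \emph{column} $j\in[c]$, and \emph{side} $s\in\{-,+\}$.
Two vertices are adjacent if they lie on opposite sides of one column, or in one row and consecutive columns.
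A \emph{cell} is the intersection of a row and a column, and the edge inside it is \emph{internal}.
Removing all internal edges and the $+$ side of every even column gives the \emph{triangle-free loom grid} $T_{r,c}$.

Internal edges can be simulated by duplicating rows.
Let $G$ be an induced subgraph of $B_{r,c}$, and put $L=3c+1$.
Replace each row of $G$ with $L$ copies, obtaining an induced subgraph of $B_{Lr,c}$, and then remove all internal edges.
Call the result $G^*$.
For $\ell\in[L]$, the $\ell$-th copies of the rows form a \emph{layer}, which induces a copy of $G$ without its internal edges.

\begin{lemma}\label{lem:copy}
We have $\alpha(G)=\lfloor\alpha(G^*)/L\rfloor$, and $G$ is $3$-colorable if and only if $G^*$ is.
\end{lemma}
\begin{proof}
The projection from $G^*$ to $G$ maps edges to edges.
So colorings of $G$ lift to $G^*$, and $\alpha(G^*)\ge L\alpha(G)$.

Conversely, say that a set \emph{doubles} a cell if it contains two vertices of that cell.
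An independent set of $G^*$ doubles at most one cell in each column.
After we remove at most $c$ of its vertices, it meets every layer in a copy of an independent set of $G$.
Thus $\alpha(G^*)\le L\alpha(G)+c$.
Likewise, the classes of a proper $3$-coloring of $G^*$ double at most $3c<L$ cells in total.
Some layer contains none of these cells, and that layer gives a proper $3$-coloring of $G$.
\end{proof}

\section{\NP-hardness of \textsc{Maximum Independent Set}}\label{sec:mis}

\paragraph{The reduction.}
As in~\cite{BC}, a row will gain one vertex when it can use all odd columns.
Let $F$ be a graph with $n$ vertices and with edges $u_1v_1,\dots,u_mv_m$, where $m\ge1$.
Take $B_{n,2m-1}$ with rows indexed by $V(F)$.
Delete the $+$ side of every even column, and for each $j\in[m]$ delete $(u_j,2j-1,+)$ and $(v_j,2j-1,-)$.
Let $G$ be the remaining graph.

\begin{lemma}\label{lem:mis}
$\alpha(G)=n(m-1)+\alpha(F)$.
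\end{lemma}
\begin{proof}
Cells are cliques, and consecutive cells of a row are complete to each other.
So an independent set of $G$ has at most $m$ vertices in a row, with equality only if it meets every odd column in that row.
Equality cannot hold for both $u_j$ and $v_j$, because their only vertices in column $2j-1$ are adjacent.
Thus at most $\alpha(F)$ rows attain it, which gives the upper bound.

Conversely, let $U$ be independent in $F$.
In each odd column, at most one row of $U$ has lost a vertex, so on one of the two sides all rows of $U$ have a vertex.
Take these vertices, together with the $m-1$ even-column vertices of each row outside $U$.
This is an independent set of size $n(m-1)+|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
The graph $G$ is an induced subgraph of $B_{n,2m-1}$, and $G^*$ is an induced subgraph of $T_{Ln,2m-1}$.
Both are computable in polynomial time.
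By Lemmas~\ref{lem:mis} and~\ref{lem:copy}, for every integer $k$ the conditions $\alpha(F)\ge k$, $\alpha(G)\ge n(m-1)+k$, and $\alpha(G^*)\ge L(n(m-1)+k)$ are equivalent.
\end{proof}

\section{\NP-hardness of \textsc{3-Coloring}}\label{sec:col}

\paragraph{The reduction.}
Let $\Phi$ be a CNF formula on variables $x_1,\dots,x_n$.
After inserting unused variables, we may assume that $n$ is odd and that no variable with an odd index occurs in $\Phi$.
Take $B_{r,2n+1}$ with one row for each clause and two further rows $a,b$.
In each cell of an odd column keep just one vertex, called a \emph{state}: the $+$ vertex in the cells $(a,1)$ and $(b,2n+1)$, and the $-$ vertex in all others.
For each clause $C$, delete $(C,2j,-)$ if $x_j\in C$, and delete $(C,2j,+)$ if $\neg x_j\in C$.
Let $G$ be the remaining graph.

\begin{lemma}\label{lem:col}
The graph $G$ is $3$-colorable if and only if $\Phi$ is satisfiable.
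\end{lemma}
\begin{proof}
Write an assignment as $\sigma\in\{-,+\}^n$, with $+$ meaning true.
Let $I_\sigma$ consist of the vertices on side $\sigma_j$ of column $2j$, over all $j\in[n]$; this set is independent.
In $G-I_\sigma$, the row of a satisfied clause has an empty cell, so it splits into paths, none of which contains both end states.
Every other row is a path of length $2n$.
The only edges between rows join the first state of $a$ to the other first states, and the last state of $b$ to the other last states.
So rows $a$ and $b$ form an even cycle, on which these two states are at distance $2n+1$.
A satisfied clause adds only pendant or isolated paths, while an unsatisfied one closes a cycle of length $4n+3$.
Hence $G-I_\sigma$ is bipartite if and only if $\sigma$ satisfies $\Phi$.

It remains to show that every proper $3$-coloring of $G$ has some $I_\sigma$ as a color class.
Consecutive states of row $a$ are complete to a common edge, so all states of that row have one color, say $1$.
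The same holds for row $b$, with a different color, say $2$.
Column $2j$ is a complete bipartite graph, so one of its sides, say $\sigma_j$, is monochromatic.
This side has neighbors of colors $1$ and $2$, so its color is $3$, and the other side avoids color $3$.
Finally, every state is adjacent to both vertices of a cell of an unused variable, so no state has color $3$.
Thus the third color class is $I_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
By Lemmas~\ref{lem:col} and~\ref{lem:copy}, both $\Phi\mapsto G$ and $\Phi\mapsto G^*$ are polynomial-time reductions from \textsc{Sat}.
The graph $G$ is an induced subgraph of $B_{r,2n+1}$.
To obtain a model of $G^*$ in $T_{Lr,2n+3}$, represent $(i,j,s)$ by $\{(i,j+1,s)\}$ when $1<j<2n+1$.
Represent the first state $(i,1,s)$ of each row by $\{(i,1,s),(i,2,-)\}$, and its last state $(i,2n+1,s)$ by $\{(i,2n+2,-),(i,2n+3,s)\}$.
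\end{proof}

\section{Conclusion}
Theorems~\ref{thm:main}--\ref{thm:col} apply to a common class, by the following argument from~\cite{BC,CMPR}.
Let $F_0$ be the heeled caterpillar obtained from the subdivided claw with three arms of length $3$ by giving each leaf two pendant neighbors.
Suppose that a loom grid has a model of $F_0$, and let $U_1,U_2,U_3$ be the unions of the branch sets of the three outer claws.
A connected set that never meets both sides of a column induces a path.
So each $U_i$ meets both sides of some column $j_i$, and therefore dominates that column; say $j_1\le j_2\le j_3$.
Then $N[U_2]$ meets every path from $U_1$ to $U_3$ in the following sense: no connected set disjoint from $N[U_2]$ contains both $U_1$ and $U_3$.
But deleting the closed neighborhood of one outer claw leaves $F_0$ connected, a contradiction.
Hence $F_0$-induced-minor-free graphs satisfy Conjecture~\ref{conj}, although \MIS and \col are \NP-hard on them.

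The question from~\cite{CMPR} whether Conjecture~\ref{conj} holds for all trees is not settled here.
Step~3 in the proof of Lemma~\ref{lem:fork} uses that the model has boundedly many vertices outside $\cM(b)$.
Our construction gives no such bound once the tree hanging from the spine has two branch vertices, so this is the step that a generalization would have to replace.

\end{document}
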